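\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\newtheorem{fact}[definition]{Fact}

\begin{document}
\title{\bf\Large A short proof of a hypergraph Mantel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three edges $A,B,C$ of an $r$-graph form a triangle if $|B\cap C|=1$ and $A\subseteq B\triangle C$.
Liu proved that a large triangle-free $r$-graph on $n$ vertices with minimum degree at least $n^{r-1}/r^{r-1}-\varepsilon n^{r-1}$ is $r$-partite, for some $\varepsilon=\varepsilon(r)>0$. Hence the balanced complete $r$-partite $r$-graph is the only extremal construction for large $n$.
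We give a short, self-contained proof of this theorem, with $\varepsilon=1/(12r^{2r+2})$.
The main step chooses one edge greedily at random and averages over the cycle decompositions of the permutations of that edge.
No entropy, Lagrangians, symmetrization or removal lemma is needed.
\end{abstract}

\section{Introduction}\label{SEC:intro}
For an integer $r\ge2$, an \textbf{$r$-graph} $\mathcal{H}$ is a family of $r$-element subsets, called edges, of a finite vertex set $V(\mathcal{H})$.
We write $|\mathcal{H}|$ for its number of edges and $\delta(\mathcal{H})$ for its \textbf{minimum degree}.
It is \textbf{$r$-partite} if its vertices can be split into $r$ classes so that no edge has two vertices in one class.
For a family $\mathcal{F}$ of $r$-graphs, $\mathcal{H}$ is \textbf{$\mathcal{F}$-free} if none of its subgraphs is a copy of a member of $\mathcal{F}$.
The \textbf{Tur\'an number} $\mathrm{ex}(n,\mathcal{F})$ is the largest size of an $\mathcal{F}$-free $r$-graph of order $n$, and the \textbf{Tur\'an density} $\pi(\mathcal{F})$ is the limit of $\mathrm{ex}(n,\mathcal{F})/\binom{n}{r}$.
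Background on these quantities can be found in~\cite{Kee11}.

For $1\le i<r$, the $r$-graph $\mathbb{T}_{r,i}$ consists of the three edges
\begin{align*}
    \{1,\ldots,r\},\quad \{1,\ldots,i,r+1,\ldots,2r-i\},\quad \{i+1,\ldots,r+1,2r-i+1,\ldots,2r-1\}.
\end{align*}
Put $\Delta_r\coloneqq\{\mathbb{T}_{r,i}\colon 1\le i\le\lceil r/2\rceil\}$, and call its members \textbf{triangles}.
Since $\mathbb{T}_{r,i}\cong\mathbb{T}_{r,r-i}$, three edges form a triangle exactly when they can be named $A,B,C$ so that
\begin{align}\label{equ:triangle}
    |B\cap C|=1\quad\text{and}\quad A\subseteq B\triangle C.
\end{align}
The balanced complete $r$-partite $r$-graph $T^r(n)$ of order $n$ is $\Delta_r$-free, because $B\triangle C$ would miss the class containing $B\cap C$.

Mantel's theorem~\cite{Man07} says that $T^2(n)$ is extremal for $\Delta_2=\{K_3\}$.
Bollob\'as~\cite{Bol74} proved that $T^3(n)$ is the largest $3$-graph in which no edge contains the symmetric difference of two others.
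For $r=3$ and $r=4$ and large $n$, forbidding $\mathbb{T}_{r,1}$ alone already makes $T^r(n)$ extremal, by theorems of Frankl--F\"uredi~\cite{FF83} and Pikhurko~\cite{Pik08}.
For large $r$, however, the analogue of Bollob\'as's theorem fails~\cite{She96}.
This led Mubayi and Pikhurko to a stronger condition: an $r$-graph is \textbf{weakly triangle-free} if $|C\cap(A\triangle B)|\le|A\triangle B|/2$ for all edges $A,B,C$.

\begin{problem}[Mubayi--Pikhurko~{\cite[Problem~20]{MPS11}}]\label{PROB:MP}
    Does every weakly triangle-free $r$-graph of order $n$ have at most $|T^r(n)|$ edges?
\end{problem}

A triangle violates this condition, so upper bounds for $\Delta_r$ apply to Problem~\ref{PROB:MP}.
Chao--Yu~\cite{CY24} developed an entropy method to prove that $\pi(\Delta_r)=r!/r^r$.
Liu~\cite{Liu25} then obtained a minimum degree stability theorem, and with it a positive answer to Problem~\ref{PROB:MP} for large $n$.
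His proof starts from the Chao--Yu theorem and analyzes its equality case by further entropy calculations. It concludes with a compactness argument, the stability theorems of~\cite{LMR23,HLZ24}, and the Hypergraph Removal Lemma.
Il'kovi\v{c}--Yan~\cite{IY25} extended the density and exact results to a subfamily of $\lceil r/e\rceil$ triangles along the same route.
Ma--Zhu~\cite{MZ25} shortened the optimization step in the density proof, again on top of the entropy lemmas of~\cite{CY24}.

We prove Liu's theorem directly, in the following explicit form.
The only results we use without proof are the inequalities of Jensen and Maclaurin and the AM--GM inequality.

\begin{theorem}\label{THM:main}
    For an integer $r\ge2$, put $\varepsilon\coloneqq 1/(12r^{2r+2})$ and $N_0\coloneqq r/\varepsilon$.
    Every $\Delta_r$-free $r$-graph $\mathcal{H}$ on $n\ge N_0$ vertices with
    \begin{align*}
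        \delta(\mathcal{H})\ge n^{r-1}/r^{r-1}-\varepsilon n^{r-1}
    \end{align*}
    is $r$-partite.
    Moreover, if $n>N_0+\binom{N_0}{r}$, then $\mathrm{ex}(n,\Delta_r)=|T^r(n)|$, and $T^r(n)$ is the only extremal construction.
\end{theorem}

\textbf{Remarks.}
\begin{itemize}
    \item The new step is Proposition~\ref{PROP:one-edge}. It bounds the number of edges by the neighborhoods of the subsets of a single edge, and the same inequality exhibits an almost spanning $r$-partition. A separate stability argument is therefore unnecessary.
    \item Several ingredients have earlier sources. Lemma~\ref{LEMMA:disjoint} is the combinatorial observation behind~\cite[Lemma~7.2]{CY24}. Ma--Zhu~\cite{MZ25} combined AM--GM with the inequality $\sum_{i\le r}y_i/i\le y_r$ for superadditive sequences. That inequality is also an olympiad problem (APMO 1999), and its proof by the cycles of a random permutation is folklore. We apply this idea to vertex sets in place of entropies. Estimating a count by the branching numbers along a random path is a classical device (see e.g.~\cite{Knu75}). Our use of common links in Section~\ref{SEC:proof} is adapted from~\cite[Section~4]{Liu25}.
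\end{itemize}

Section~\ref{SEC:prelim} collects three simple observations.
Proposition~\ref{PROP:one-edge} is proved in Section~\ref{SEC:one-edge}, and Theorem~\ref{THM:main} in Section~\ref{SEC:proof}.
We close with some comments in Section~\ref{SEC:remarks}.

\section{Preliminaries}\label{SEC:prelim}
The \textbf{link} $L_{\mathcal{H}}(v)$ of a vertex $v$ in an $r$-graph $\mathcal{H}$ is the family of $(r-1)$-sets $S$ with $S\cup\{v\}\in\mathcal{H}$.
The \textbf{neighborhood} of a set $S$ of fewer than $r$ vertices, possibly empty, is
\begin{align*}
    N_{\mathcal{H}}(S)\coloneqq\left\{v\in V(\mathcal{H})\setminus S\colon S\cup\{v\}\text{ is contained in an edge of }\mathcal{H}\right\}.
\end{align*}

\begin{fact}\label{FACT:common-link}
    Let $\mathcal{H}$ be a $\Delta_r$-free $r$-graph on $n$ vertices, and let $u,w$ be distinct vertices of an edge $E$.
    Then every member of $L_{\mathcal{H}}(u)\cap L_{\mathcal{H}}(w)$ meets $E$.
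    In particular, $|L_{\mathcal{H}}(u)\cap L_{\mathcal{H}}(w)|\le rn^{r-2}$.
\end{fact}
Indeed, if a member $S$ avoided $E$, then $A=S\cup\{u\}$, $B=S\cup\{w\}$ and $C=E$ would satisfy~\eqref{equ:triangle}.

Call an $r$-graph \textbf{full} if every $(r-1)$-set that lies in an edge lies in at least $r$ edges.
The next lemma is standard (see e.g.~\cite{KMV15}).

\begin{lemma}\label{LEMMA:full}
    Every $r$-graph $\mathcal{H}$ on $n$ vertices has a full subgraph with at least $|\mathcal{H}|-n^{r-1}$ edges.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:full}]
    As long as some $(r-1)$-set lies in at least one but fewer than $r$ edges, delete these edges.
    Each set is used at most once, so at most $(r-1)\binom{n}{r-1}\le n^{r-1}$ edges are deleted.
\end{proof}

\begin{lemma}\label{LEMMA:disjoint}
    Let $A$ be an edge of a full $\Delta_r$-free $r$-graph $\mathcal{G}$.
    If $I,J\subseteq A$ are nonempty and disjoint, then $N_{\mathcal{G}}(A\setminus I)\cap N_{\mathcal{G}}(A\setminus J)=\emptyset$.
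\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:disjoint}]
    Note first that if a set $S$ lies in an edge, and $W$ is a set of at most $r-1$ vertices outside $S$, then some edge contains $S$ and avoids $W$.
    Indeed, start with any edge containing $S$. By fullness, its vertices in $W$ can be exchanged, one at a time, for vertices outside $W$.

    Suppose that $v$ lies in both neighborhoods.
    Then $v\notin(A\setminus I)\cup(A\setminus J)=A$.
    Each of the sets $(A\setminus I)\cup\{v\}$ and $I\cup\{v\}$ lies in an edge, the latter because $I\subseteq A\setminus J$.
    Choose an edge $B\supseteq(A\setminus I)\cup\{v\}$ avoiding $I$, and then an edge $C\supseteq I\cup\{v\}$ avoiding $B\setminus\{v\}$.
    Now $A,B,C$ satisfy~\eqref{equ:triangle}, a contradiction.
\end{proof}

\section{The neighborhoods of one edge}\label{SEC:one-edge}
In $T^r(n)$, the classes are the sets $N(A\setminus\{a\})$, $a\in A$, for any edge $A$.
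The following result shows that, for a suitable edge, these sets cover almost all vertices whenever the number of edges is close to $(n/r)^r$.

\begin{proposition}\label{PROP:one-edge}
    Every nonempty full $\Delta_r$-free $r$-graph $\mathcal{G}$ on $n$ vertices has an edge $A$ such that
    \begin{align*}
        |\mathcal{G}|\le\left(1-\frac{z}{r!\,n}\right)\left(\frac nr\right)^r,
    \end{align*}
    where $z$ is the number of vertices outside $\bigcup_{a\in A}N_{\mathcal{G}}(A\setminus\{a\})$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:one-edge}]
    For $j=1,\ldots,r$ in turn, choose $v_j$ uniformly at random from $N_{\mathcal{G}}(\{v_1,\ldots,v_{j-1}\})$.
    The vertices chosen so far always lie in an edge, so the process never gets stuck, and it produces an edge of $\mathcal{G}$.
    Fix an edge $A$ that is produced with probability at most $1/|\mathcal{G}|$.
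    For nonempty $I\subseteq A$, put $f(I)\coloneqq|N_{\mathcal{G}}(A\setminus I)|>0$, and let $f_i$ be the average of $f(I)$ over the $i$-subsets $I$ of $A$.

    A given ordering of $A$ is produced with probability $1/(f(I_1)\cdots f(I_r))$, where $I_i$ is the set of its last $i$ vertices.
    The function $1/(x_1\cdots x_r)=\exp(-\sum_i\ln x_i)$ is convex for positive $x_i$, and the average of $f(I_i)$ over the $r!$ orderings is $f_i$.
    So Jensen's inequality gives
    \begin{align}\label{equ:greedy}
        \frac1{|\mathcal{G}|}\ge\sum_{\text{orderings of }A}\frac1{f(I_1)\cdots f(I_r)}\ge\frac{r!}{f_1\cdots f_r}.
    \end{align}

    Next, the cycles of any permutation of $A$ partition $A$.
    By Lemma~\ref{LEMMA:disjoint}, the sum of $f(I)$ over the parts $I$ of this partition is at most $n$, and for the identity permutation it equals $n-z$.
    A given $i$-subset of $A$ is a part for exactly $(i-1)!\,(r-i)!$ permutations.
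    Summing over all permutations, we obtain
    \begin{align}\label{equ:cycles}
        r!\,n-z\ge\sum_{i=1}^r(i-1)!\,(r-i)!\binom ri f_i=r!\sum_{i=1}^r\frac{f_i}{i}.
    \end{align}
    By~\eqref{equ:greedy}, the AM--GM inequality and~\eqref{equ:cycles},
    \begin{align*}
        |\mathcal{G}|\le\prod_{i=1}^r\frac{f_i}{i}\le\left(\frac1r\sum_{i=1}^r\frac{f_i}{i}\right)^r\le\left(1-\frac{z}{r!\,n}\right)^r\left(\frac nr\right)^r.
    \end{align*}
    The proposition follows, since $0\le z\le n$.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:proof}
We take the sets supplied by Proposition~\ref{PROP:one-edge} and color each vertex by the one set that its link essentially avoids.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
    Let $\mathcal{H}$ be as in the first assertion, and put
    \begin{align*}
        D\coloneqq(n/r)^{r-1},\qquad \eta\coloneqq r^{r-1}\varepsilon,\qquad \theta\coloneqq3r^{r+1}\eta=\frac1{4r^2}.
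    \end{align*}
    The hypotheses say that $\delta(\mathcal{H})\ge(1-\eta)D$ and $\eta n\ge r^r$.
    By Lemma~\ref{LEMMA:full}, $\mathcal{H}$ has a full subgraph $\mathcal{G}$, on the same vertex set, with
    \begin{align*}
        |\mathcal{G}|\ge\frac nr\,\delta(\mathcal{H})-n^{r-1}\ge(1-2\eta)(n/r)^r.
    \end{align*}
    Let $A=\{a_1,\ldots,a_r\}$ and $z$ be given by Proposition~\ref{PROP:one-edge}, so that $z\le2r!\,\eta n$.
    Define
    \begin{align*}
        V_i\coloneqq N_{\mathcal{G}}(A\setminus\{a_i\})\setminus A\quad\text{for }i\in[r],
        \qquad
        Z\coloneqq V(\mathcal{H})\setminus(V_1\cup\cdots\cup V_r).
    \end{align*}
    The sets $V_i$ are pairwise disjoint by Lemma~\ref{LEMMA:disjoint}, and nonempty by fullness.
    Also $A\subseteq Z$ and $|Z|=z+r\le3r!\,\eta n$.

    For $v\in V(\mathcal{H})$, let $L^*(v)$ consist of the members of $L_{\mathcal{H}}(v)$ that avoid $Z$.
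    The number of $(r-1)$-sets meeting $Z$ is at most $|Z|n^{r-2}/(r-2)!\le3(r-1)r^r\eta D$. Hence
    \begin{align}\label{equ:link}
        |L^*(v)|\ge(1-\theta)D\quad\text{for every }v\in V(\mathcal{H}).
    \end{align}
    Let $\mathcal{K}_i$ be the family of $(r-1)$-sets having one vertex in each $V_j$ with $j\ne i$.
    Say that $v$ has \textbf{type $i$} if $L^*(v)\subseteq\mathcal{K}_i$.

    \begin{claim}\label{CLAIM:type}
        Every vertex of $V_i$ has type $i$.
    \end{claim}
    \begin{proof}[Proof of Claim~\ref{CLAIM:type}]
        Let $v\in V_i$ and $S\in L^*(v)$. The edge $E\coloneqq S\cup\{v\}$ avoids $Z$, and hence avoids $A$.
        Since $A\setminus\{a_j\}$ belongs to the link of every vertex of $V_j$, Fact~\ref{FACT:common-link} shows that $|E\cap V_j|\le1$ for every $j$.
        Thus $S\in\mathcal{K}_i$.
    \end{proof}

    \begin{claim}\label{CLAIM:nonadjacent}
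        If $u$ has type $i$, and $v\ne u$ satisfies $|L^*(v)\cap\mathcal{K}_i|\ge(1-\theta)D/r$, then no edge of $\mathcal{H}$ contains both $u$ and $v$.
    \end{claim}
    \begin{proof}[Proof of Claim~\ref{CLAIM:nonadjacent}]
        Each $V_j$ is nonempty, so Claim~\ref{CLAIM:type} and~\eqref{equ:link} give $|\mathcal{K}_j|\ge(1-\theta)D$ for every $j$.
        On the other hand, Maclaurin's inequality gives
        \begin{align*}
            \sum_{j=1}^r|\mathcal{K}_j|=\sum_{j=1}^r\prod_{k\ne j}|V_k|\le r\left(\frac{|V_1|+\cdots+|V_r|}{r}\right)^{r-1}\le rD.
        \end{align*}
        Hence $|\mathcal{K}_i|\le(1+(r-1)\theta)D$, and so $|\mathcal{K}_i\setminus L^*(u)|\le r\theta D$ by~\eqref{equ:link}.
        As $n>2r^{r+1}$, it follows that
        \begin{align*}
            |L^*(u)\cap L^*(v)|\ge\frac{(1-\theta)D}{r}-r\theta D\ge\frac{D}{2r}>rn^{r-2},
        \end{align*}
        and the claim follows from Fact~\ref{FACT:common-link}.
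    \end{proof}

    By~\eqref{equ:link} and Claim~\ref{CLAIM:nonadjacent}, no edge contains two vertices of the same type. It remains to show that every vertex $v$ has a type.
    By Claim~\ref{CLAIM:type}, no edge has two vertices in one $V_j$, so $L^*(v)\subseteq\mathcal{K}_1\cup\cdots\cup\mathcal{K}_r$.
    By~\eqref{equ:link}, some $i$ satisfies $|L^*(v)\cap\mathcal{K}_i|\ge(1-\theta)D/r$.
    The two claims now show that no member of $L^*(v)$ meets $V_i$, so $v$ has type $i$.
    Therefore $\mathcal{H}$ is $r$-partite.

    The second assertion follows by the usual vertex deletion argument.
    Write $t(m)\coloneqq|T^r(m)|$. For $m\ge N_0$ we have
    \begin{align}\label{equ:increment}
        t(m)-t(m-1)\ge(m/r-1)^{r-1}\ge(m/r)^{r-1}-rm^{r-2}\ge(m/r)^{r-1}-\varepsilon m^{r-1}.
    \end{align}
    Let $\mathcal{H}$ be $\Delta_r$-free with $n>N_0+\binom{N_0}{r}$ vertices and at least $t(n)$ edges.
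    While the current $r$-graph has $m>N_0$ vertices and a vertex of degree less than $t(m)-t(m-1)$, delete that vertex.
    Suppose that we stop at an $r$-graph $\mathcal{H}'$ on $m$ vertices. Then $|\mathcal{H}'|\ge t(m)+n-m$, which rules out $m=N_0$ because $n-N_0>\binom{N_0}{r}$.
    So $\delta(\mathcal{H}')\ge t(m)-t(m-1)$, and $\mathcal{H}'$ is $r$-partite by~\eqref{equ:increment} and the first assertion.
    This gives $|\mathcal{H}'|\le t(m)$, and hence $m=n$.
    Thus $\mathcal{H}$ is $r$-partite with $t(n)$ edges, that is, $\mathcal{H}\cong T^r(n)$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
Lemma~\ref{LEMMA:full} and Proposition~\ref{PROP:one-edge} show that $\mathrm{ex}(n,\Delta_r)\le(n/r)^r+n^{r-1}$ for every $n$. This reproves the Chao--Yu theorem $\pi(\Delta_r)=r!/r^r$.
Our count in~\eqref{equ:cycles} uses all members of $\Delta_r$, so we make no claim about the smaller families treated in~\cite{IY25,MZ25}.

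Let $\varepsilon^*(r)$ be the supremum of the values of $\varepsilon$ for which the first assertion of Theorem~\ref{THM:main} holds for all large $n$.
It is known for $r=2$~\cite{AES74} and for $r=3$~\cite{LRW24}.
The degree condition is vacuous when $\varepsilon\ge r^{1-r}$, so
\begin{align*}
    \frac{1}{12r^{2r+2}}\le\varepsilon^*(r)\le\frac1{r^{r-1}}.
\end{align*}

\begin{problem}\label{PROB:epsilon}
    Determine the order of magnitude of $r^{r-1}\varepsilon^*(r)$ as $r\to\infty$.
\end{problem}

\end{document}
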